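\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\LL}{\mathbf L}

\begin{document}

\title{Mittag-Leffler conditions and direct sums in cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Mcal,\Lcal)$ be a cotorsion pair. The modules in $\Mcal$ are strict $\Lcal$-stationary if the pair is of finite type (Angeleri H\"ugel and Herbera) or, more generally, if $\Lcal$ is closed under direct limits (\v Saroch). We determine when closure under direct sums is enough for a hereditary pair. It is enough over all rings whose right ideals are $\aleph_n$-generated for some $n<\omega$, in particular over right noetherian rings, and there it even forces $\Lcal$ to be definable. It is enough over all rings if no cardinal is weakly compact in the constructible universe, whereas every weakly compact cardinal yields a counterexample. Thus the failure of the general statement is equiconsistent with a weakly compact cardinal.
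\end{abstract}

\maketitle

\noindent{\bf Contents:}
\begin{tabbing}
1.\; \=Coherent sequences\hspace{4.5cm}\=\pageref{coh}\\
2.\>Strict stationary modules\>\pageref{strict}\\
3.\>Direct limits\>\pageref{limits}\\
4.\>Cotorsion pairs\>\pageref{pairs}\\
5.\>Weakly compact cardinals\>\pageref{wc}
\end{tabbing}

\section*{Introduction}

Mittag-Leffler conditions convert the vanishing of Ext into a statement about maps between finitely presented modules. They played this role in the proof that tilting classes are of finite type \cite{BH}, and their relative theory was developed by Angeleri H\"ugel and Herbera \cite{AH}. The main result \cite[Theorem~9.5]{AH} concerns a cotorsion pair $(\Mcal,\Lcal)$ of finite type and the class $\Ccal=\Mcal^\intercal$. It says that all modules in $\Mcal$ are strict $\Lcal$-stationary, identifies the $\Lcal$-stationary modules with the $\Ccal$-Mittag-Leffler modules, and describes the countably generated modules in $\Mcal$.

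The assumption of finite type has since been weakened. \v Saroch and \v S\v tov\'\i\v cek \cite{SS} treated hereditary pairs with $\Lcal$ closed under unions of chains. \v Saroch \cite{S} then proved, for any cotorsion pair with $\Lcal$ closed under direct limits, that $\Lcal$ is definable, the pair is of countable type, and $\Mcal$ consists of strict $\Lcal$-stationary modules. The comparison of the various Mittag-Leffler conditions was extended to definable classes by Herbera \cite{H}.

For countably presented modules, these arguments only need $\Lcal$ to be closed under direct sums, see \cite{BH} and \cite[Proposition~9.2]{AH}. We ask whether this weaker hypothesis suffices in general. Without a further condition on the pair it does not (Example~\ref{nonher}), so the question is about hereditary pairs. The closest result that we know is due to Hua, Li and Zhang \cite{HLZ}. Building on \cite{BK}, they show that the Gorenstein injective modules are closed under direct limits as soon as they are closed under direct sums.

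\medskip

Let us describe the answer. Suppose that $(\Mcal,\Lcal)$ is hereditary and that $\Lcal$ is closed under direct sums. If the right ideals of $R$ are $\aleph_n$-generated for some $n<\omega$, we prove in ZFC that $\Lcal$ is definable, and all three conclusions of \cite[Theorem~9.5]{AH} follow. For rings of cardinality less than $\aleph_\omega$, heredity can be replaced by closure of $\Lcal$ under cokernels of pure monomorphisms, a condition that is also necessary for definability.

Over an arbitrary ring, the three conclusions hold provided that no cardinal is weakly compact in G\"odel's constructible universe $\LL$. These results make up Theorem~\ref{main}. The set-theoretic proviso is sharp: a weakly compact cardinal gives a hereditary pair, with $\Lcal$ closed under direct sums, for which a simple module in $\Mcal$ is not $\Lcal$-stationary. In particular, under $V=\LL$, closure under direct sums suffices over all rings if and only if there is no weakly compact cardinal (Corollary~\ref{exact}). For the stronger conclusion of definability over all rings we do not find the exact threshold, see Remark~\ref{open}.

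\medskip

In Section~\ref{coh} we cover the union of a chain of modules by a colimit over a tree. In Section~\ref{strict} this yields a substitute for the reduced products used in \cite{SS,S}, which need not lie in $\Lcal$ in our situation. Section~\ref{limits} deals with closure under direct limits, and Section~\ref{pairs} contains the main theorem. The counterexamples are in Section~\ref{wc}. They rest on a partition argument. Partition relations were used for the additivity of derived limits in \cite{BBMT}, and recently by Zhang \cite{Z} to construct a Gorenstein projective module that is not Gorenstein flat.

\bigskip

{\bf Notation.} Modules are right modules over a ring $R$ unless stated otherwise, and $B^*=\Hom_{\mathbb Z}(B,\mathbb Q/\mathbb Z)$. The symbols $\perp$ and $\intercal$ denote orthogonal classes with respect to $\Ext^1_R$ and $\Tor_1^R$. In a cotorsion pair $(\Mcal,\Lcal)$, the class $\Lcal$ contains the injective modules and is closed under products, extensions and direct summands. The pair is \emph{hereditary} if $\Lcal$ is closed under cokernels of monomorphisms, or equivalently, if $\Mcal$ is closed under kernels of epimorphisms. A class is \emph{definable} if it is closed under products, direct limits and pure submodules. It is then closed under pure quotients and double duals. References to \cite{AH} use the numbering of the arXiv version of April 2007.

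A module $M$ is \emph{$B$-stationary} if for some, equivalently every, direct system $(F_i)$ of finitely presented modules with limit $M$, the inverse system $(\Hom_R(F_i,B))$ satisfies the Mittag-Leffler condition \cite[\S\S3--4]{AH}. For $u\colon F\to M$ put $H_u(B)=\Hom_R(M,B)\,u$. The module $M$ is \emph{strict $B$-stationary} if every $u\colon F\to M$ with $F$ finitely generated free factors through some $v\colon F\to S$ with $S$ finitely presented and $H_v(B)=H_u(B)$, see \cite[Theorem~8.10]{AH}. This implies that $M$ is $B$-stationary. For a class of modules $B$, these conditions are required for each member. Given a class $\mathcal Q$ of left modules, $M$ is \emph{$\mathcal Q$-Mittag-Leffler} if $M\otimes_R\prod Q_i\to\prod (M\otimes_RQ_i)$ is injective for all families $(Q_i)$ in $\mathcal Q$.

For a set $A$ of ordinals, $\otp A$ is its order type and $\acc A$ is the set of its limit points below $\sup A$. A club is a closed unbounded set. The expressions ``$\kappa$-generated'' and ``$\kappa$-presented'' give upper bounds.

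\section{Coherent sequences}\label{coh}

In this section $\lambda$ is an uncountable regular cardinal.

\begin{Def}
A \emph{coherent sequence} on $\lambda$ consists of a club $D\subseteq\lambda$ and sets $C_\alpha\subseteq D\cap\alpha$, for $\alpha\in D$, such that
\begin{itemize}
\item[(C1)] $C_\alpha$ is closed in $\alpha$, and it is unbounded in $\alpha$ if $\alpha\in\acc D$ and $\cf\alpha>\omega$;
\item[(C2)] $C_\beta=C_\alpha\cap\beta$ for all $\beta\in C_\alpha$.
\end{itemize}
We write $\beta\prec\alpha$ for $\beta\in C_\alpha$. Then $(D,\prec)$ is a tree, possibly with many roots. The sequence is \emph{branchless} if every $\prec$-chain is bounded in $\lambda$. It is \emph{short} if $\otp C_\alpha<\min C_\alpha$ whenever $C_\alpha\neq\emptyset$.
\end{Def}

Such sequences come from two classical square principles.

\begin{Lemma}\label{squares}
{\rm (1)} If $\lambda$ is not weakly compact in $\LL$, there is a branchless coherent sequence on $\lambda$.

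{\rm (2)} If $\lambda$ is not Mahlo in $\LL$, there is a short coherent sequence on $\lambda$.
\end{Lemma}

\begin{proof}
(1) By a theorem of Jensen and Todor\v cevi\'c \cite[1.10]{T}, the principle $\square(\lambda)$ holds. That is, there are clubs $G_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, with $G_\beta=G_\alpha\cap\beta$ for $\beta\in\acc G_\alpha$, and no club $G\subseteq\lambda$ satisfies $G\cap\beta=G_\beta$ for all $\beta\in\acc G$. Let $D$ be the set of limit ordinals below $\lambda$, and $C_\alpha=\acc G_\alpha$. The union of the $G_\alpha$ along an unbounded $\prec$-chain would be a club $G$ of the forbidden kind.

(2) Let $Z$ be the set of limit ordinals below $\lambda$ that are singular in $\LL$. By assumption $Z$ contains a club $D$. Jensen's global square in $\LL$ \cite[VI.6]{D} provides clubs $G_\alpha\subseteq\alpha$ of order type less than $\alpha$, for $\alpha\in Z$, such that $\beta\in\acc G_\alpha$ implies $\beta\in Z$ and $G_\beta=G_\alpha\cap\beta$. Put $A_\alpha=\acc G_\alpha$ and $o(\alpha)=\otp A_\alpha<\alpha$. Note that $o$ restricts to the order isomorphism $A_\alpha\to o(\alpha)$. We thin out by recursion:
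\[
A'_\alpha=\begin{cases}
\{\beta\in A_\alpha\mid o(\beta)\in A'_{o(\alpha)}\}&\text{if } o(\alpha)\in A_\alpha,\\
\{\beta\in A_\alpha\mid o(\beta)>s\},\text{ where } s=\sup(A_\alpha\cap o(\alpha)),&\text{otherwise.}
\end{cases}
\]
We check by induction that $A'_\alpha$ is closed in $\alpha$, that it is unbounded if $\cf\alpha>\omega$, and that each $\beta\in A'_\alpha$ satisfies $\beta>o(\alpha)$ and $A'_\beta=A'_\alpha\cap\beta$.

In the first case, the first two properties are inherited from $A'_{o(\alpha)}$, since $\cf o(\alpha)=\cf\alpha$ when $\cf\alpha>\omega$. For $\beta\in A'_\alpha$ we have $o(\beta)>o(o(\alpha))$, so $\beta>o(\alpha)$. Moreover $o(\beta)\in A_\alpha\cap\beta=A_\beta$, and $A'_{o(\beta)}=A'_{o(\alpha)}\cap o(\beta)$. This gives $A'_\beta=A'_\alpha\cap\beta$.

In the second case, $A_\alpha\cap o(\alpha)$ is empty or has maximum $s$. So $A'_\alpha$ is a final segment of $A_\alpha$, nonempty if $\cf\alpha>\omega$. An element $\beta\le o(\alpha)$ of $A_\alpha$ has $o(\beta)<\beta\le s$, so it is not in $A'_\alpha$. If $\beta\in A'_\alpha$, then $s<o(\beta)<o(\alpha)$. Hence $\beta$ falls under the second case with the same $s$, and $A'_\beta=A'_\alpha\cap\beta$.

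Now take $C_\alpha=A'_\alpha\cap D$ for $\alpha\in D$.
\end{proof}

Fix a coherent sequence and an ascending chain of modules $(K_\alpha)_{\alpha\in D}$ with union $K$. Let $\widetilde K$ be the colimit of the $K_\alpha$ over the tree $(D,\prec)$, with canonical maps $\iota_\alpha\colon K_\alpha\to\widetilde K$ and $\pi\colon\widetilde K\to K$. For a $\prec$-downward closed set $S\subseteq D$, let $\widetilde K_S$ be the colimit over $S$. Put $K^-_\alpha=\sum_{\beta\in C_\alpha}K_\beta$.

If $A\subseteq D\setminus S$ and $C_\alpha\subseteq S$ for all $\alpha\in A$, then $\widetilde K_{S\cup A}$ is the pushout of the inclusion $\bigoplus_{\alpha\in A} K^-_\alpha\to\bigoplus_{\alpha\in A} K_\alpha$ along the natural map to $\widetilde K_S$. Also, $S\mapsto\widetilde K_S$ commutes with unions of chains. Hence all $\widetilde K_S$ are submodules of $\widetilde K$, and
\begin{equation}\label{layer}
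\widetilde K_{S\cup A}/\widetilde K_S\cong\bigoplus_{\alpha\in A}K_\alpha/K_\alpha^-.
\end{equation}

\begin{Prop}\label{tree}
Let $\Lcal$ be a class closed under direct sums and direct summands. Assume that each $K_\alpha$ lies in $\Lcal$ and is a direct summand of all later terms of the chain. Then $\pi\colon\widetilde K\to K$ is a pure epimorphism with kernel in $\Lcal$.
\end{Prop}

\begin{proof}
A map from a finitely presented module to $K$ has its image in some $K_\alpha$, so it lifts by means of $\iota_\alpha$. Thus $\pi$ is a pure epimorphism.

Let $N_{<\alpha}$ and $N_{\le\alpha}$ be the kernels of $\pi$ on $\widetilde K_{D\cap\alpha}$ and on $\widetilde K_{D\cap(\alpha+1)}$. The image of $\widetilde K_{D\cap\alpha}$ is $K_{<\alpha}=\sum_{\beta\in D\cap\alpha}K_\beta$. So \eqref{layer} restricts to an isomorphism
\[N_{\le\alpha}/N_{<\alpha}\cong K_{<\alpha}/K_\alpha^-.\]
This module is zero if $C_\alpha$ is cofinal in $D\cap\alpha$. Otherwise, by (C1), the set $C_\alpha$ is empty or has a maximum, and $D\cap\alpha$ has a cofinal sequence $\beta_0\le\beta_1\le\cdots$ lying above $C_\alpha$. Then $K_{<\alpha}=K^-_\alpha\oplus\bigoplus_{n<\omega}Y_n$, where $Y_n$ is a direct summand of $K_{\beta_n}$. The maps $\iota_\alpha-\iota_{\beta_n}\colon Y_n\to N_{\le\alpha}$ form a section of $N_{\le\alpha}\to K_{<\alpha}/K_\alpha^-$.

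Therefore $\ker\pi$ is the union of a continuous chain in which every step splits with complement in $\Lcal$. It is the direct sum of these complements.
\end{proof}

\section{Strict stationary modules}\label{strict}

Throughout this section, $(\Mcal,\Lcal)$ is a hereditary cotorsion pair and $\Lcal$ is closed under direct sums. We fix $M\in\Mcal$ and a map $u\colon F\to M$ with $F$ finitely generated free, and we consider the additive functor
\[\Phi(B)=\Hom_R(F,B)/H_u(B).\]
The map $\Phi(f)$ will be written simply as $f$.

\begin{Lemma}\label{Phi}
The functor $\Phi$ commutes with direct sums. If $0\to L'\to L\to L''\to0$ is exact and $L'\in\Lcal$, then $\Phi(L')\to\Phi(L)\to\Phi(L'')\to0$ is exact.
\end{Lemma}

\begin{proof}
Since $F$ is finitely generated, both $\Hom_R(F,-)$ and $H_u$ commute with direct sums. The functor $\Hom_R(F,-)$ is exact, and $H_u(L)\to H_u(L'')$ is onto because $\Ext^1_R(M,L')=0$.
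\end{proof}

Let $\lambda$ be an infinite regular cardinal and $(L_\alpha)_{\alpha<\lambda}$ a family in $\Lcal$. Put
\[\Pi=\prod_{\alpha<\lambda}L_\alpha,\qquad K_\beta=\prod_{\alpha<\beta}L_\alpha\subseteq\Pi,\qquad K=\bigcup_{\beta<\lambda}K_\beta.\]
Let $r_\gamma\colon\Pi\to\Pi$ be the map that replaces the coordinates below $\gamma$ by zero. We call $b\in\Phi(\Pi)$ \emph{bounded} if $r_\gamma b=0$ for some $\gamma<\lambda$. The bounded elements form a subgroup, and $b$ is bounded if some $r_\gamma b$ is. The module $W$ below will take the place of $\Pi/K$.

\begin{Prop}\label{key}
Assume that $\lambda=\omega$ or that there is a branchless coherent sequence on $\lambda$. Then there are $W\in\Lcal$ and $\psi\colon\Pi\to W$ such that $\psi(K)=0$ and every $b\in\Phi(\Pi)$ with $\psi b=0$ is bounded.
\end{Prop}

\begin{proof}
If $\lambda=\omega$, then $K=\bigoplus L_\alpha\in\Lcal$, and $W=\Pi/K$ works by Lemma~\ref{Phi}. Now let $(C_\alpha)_{\alpha\in D}$ be a branchless coherent sequence. By Proposition~\ref{tree}, the kernel $N$ of $\pi\colon\widetilde K\to K$ lies in $\Lcal$.

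\smallskip
\emph{Step 1: the levels of the tree.} For $\gamma<\lambda$, let $T_\gamma$ be the set of $\prec$-minimal elements of $D\setminus\gamma$. Every $\beta\in D\setminus\gamma$ satisfies $t\preceq\beta$ for exactly one $t\in T_\gamma$. The modules
\[G=\prod_{\gamma<\lambda}\Pi^{(T_\gamma)}\qquad\text{and}\qquad G'=\prod_{\gamma\le\gamma'<\lambda}\Pi^{(T_\gamma)}\]
belong to $\Lcal$. Define $\varepsilon\colon G\to\Pi$ and $\partial\colon G\to G'$ by
\[\varepsilon z=\sum_{t\in T_0}z_{0,t},\qquad
(\partial z)_{\gamma,\gamma',t}=r_{\gamma'}z_{\gamma,t}-\sum_{t\preceq t'\in T_{\gamma'}}z_{\gamma',t'}.\]
For $\beta\in D$ and $x\in K_\beta$, let $q_\beta(x)\in G$ have $(\gamma,t)$-component $r_\gamma x$ if $t\preceq\beta$, and $0$ otherwise.

If $\beta\prec\beta'$, then $q_{\beta'}$ extends $q_\beta$. Indeed, if $t\in T_\gamma$ satisfies $t\preceq\beta'$ but not $t\preceq\beta$, then $\beta\prec t$, so $\beta<\gamma$ and $r_\gamma x=0$. We thus obtain a map $q\colon\widetilde K\to G$. Clearly $\varepsilon q=\pi$. Also $\partial q=0$. For if $\beta<\gamma'$, both terms of $(\partial q_\beta x)_{\gamma,\gamma',t}$ vanish. If $\beta\ge\gamma'$, both equal $r_{\gamma'}x$ when $t\preceq\beta$, and both vanish otherwise.

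\smallskip
\emph{Step 2: the module $W$.} Choose an embedding $e\colon\widetilde K\to E$ with $E$ injective, and put
\[A=(G\oplus E)/(q,e)(N).\]
By heredity $A\in\Lcal$. The maps $\varepsilon$ and $\partial$, extended by zero on $E$, factor through $A$. The map $(q,e)$ induces $j\colon K\to A$ such that $\partial j=0$ and $\varepsilon j$ is the inclusion $K\subseteq\Pi$.

Next choose an embedding $e'\colon A\to E'$ with $E'$ injective, and define $W\in\Lcal$ by the exact sequence
\[0\longrightarrow A\xrightarrow{\ (\varepsilon,\partial,e')\ }\Pi\oplus G'\oplus E'\longrightarrow W\longrightarrow0.\]
Extend $e'j$ to $k\colon\Pi\to E'$, and let $\psi\colon\Pi\to W$ be induced by $(1,0,k)$. On $K$ we have $(1,0,k)=(\varepsilon,\partial,e')j$, so $\psi(K)=0$.

\smallskip
\emph{Step 3: the kernel of $\Phi(\psi)$.} Let $b\in\Phi(\Pi)$ with $\psi b=0$. By Lemma~\ref{Phi}, the element $(b,0,kb)$ comes from $\Phi(A)$, and hence from $\Phi(G\oplus E)$. So there is $z\in\Phi(G)$ with $\varepsilon z=b$ and $\partial z=0$. As $\Phi$ commutes with direct sums, $z$ has components $z_{\gamma,t}\in\Phi(\Pi)$, only finitely many of them nonzero for each $\gamma$, and
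\[b=\sum_{t\in T_0}z_{0,t},\qquad r_{\gamma'}z_{\gamma,t}=\sum_{t\preceq t'\in T_{\gamma'}}z_{\gamma',t'}\quad(\gamma\le\gamma',\ t\in T_\gamma).\]

Let $S_\gamma$ be the finite set of those $t\in T_\gamma$ for which $z_{\gamma,t}$ is not bounded. Suppose that $b$ is not bounded. Then $S_0\ne\emptyset$. Moreover, for $\gamma\le\gamma'$, every $t\in S_\gamma$ satisfies $t\preceq t'$ for some $t'\in S_{\gamma'}$, and different $t$ give different $t'$. So $|S_\gamma|$ is nondecreasing. Since $\cf\lambda>\omega$, it is constant from some $\gamma_0$ on, and from there on $t'$ is determined by $t$.

Fix $t\in S_{\gamma_0}$, and for $\gamma\ge\gamma_0$ let $t_\gamma$ be the element of $S_\gamma$ with $t\preceq t_\gamma$. By uniqueness the $t_\gamma$ form a $\prec$-chain. It is unbounded because $t_\gamma\ge\gamma$, a contradiction.
\end{proof}

The last step is the usual argument that a tree with finite levels has a cofinal branch. In the next proof, the map to $\Pi/K$ is the one used in \cite[\S2]{SS} and \cite[Lemma~4.2]{S}.

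\begin{Th}\label{stationary}
Let $\kappa$ be an infinite cardinal such that no uncountable regular cardinal $\lambda\le\kappa$ is weakly compact in $\LL$. Then every $\kappa$-presented module $M\in\Mcal$ is strict $\Lcal$-stationary.
\end{Th}

\begin{proof}
Let $u\colon F\to M$ be as above. Consider the factorizations $F\xrightarrow{v}X\to M$ of $u$ such that $H_v(L)=H_u(L)$ for all $L\in\Lcal$. The trivial factorization is one of them. Choose one for which $X$ has a presentation of least cardinality $\nu\le\kappa$. We have to show that $\nu$ is finite.

Suppose not, and put $\lambda=\cf\nu$. Taking parts of the presentation, write $X$ as the limit of a direct system $(X_\alpha,x_{\beta\alpha})_{\alpha\le\beta<\lambda}$ of modules with presentations of cardinality less than $\nu$. We may assume that $v$ lifts to $v_0\colon F\to X_0$, and we put $v_\alpha=x_{\alpha0}v_0$. Then $H_u\subseteq H_{v_\alpha}$. By minimality of $\nu$, for each $\alpha<\lambda$ there are $L_\alpha\in\Lcal$ and $g_\alpha\colon X_\alpha\to L_\alpha$ with
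\[g_\alpha v_\alpha\notin H_u(L_\alpha).\]

Form $\Pi$ and $K$ from this family. By Lemma~\ref{squares}(1) and Proposition~\ref{key} we obtain $\psi\colon\Pi\to W$, which induces $\bar\psi\colon\Pi/K\to W$. Let $X_\alpha\to\Pi$ have components $g_\beta x_{\beta\alpha}$ for $\beta\ge\alpha$ and $0$ for $\beta<\alpha$. These maps are compatible modulo $K$, so they induce $h\colon X\to\Pi/K$. For $a=(g_\alpha v_\alpha)_{\alpha<\lambda}\colon F\to\Pi$ we get
\[\psi a=\bar\psi hv\in H_v(W)=H_u(W).\]
Therefore the class of $a$ in $\Phi(\Pi)$ is bounded. This implies $g_\alpha v_\alpha\in H_u(L_\alpha)$ for all large $\alpha$, a contradiction.
\end{proof}

\section{Direct limits}\label{limits}

In this section $(\Mcal,\Lcal)$ is a cotorsion pair, not necessarily hereditary, that satisfies
\begin{itemize}
\item[(P)] $\Lcal$ is closed under direct sums, and $L/L'\in\Lcal$ whenever $L,L'\in\Lcal$ and $L'$ is a pure submodule of $L$.
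\end{itemize}
This holds if $\Lcal$ is definable. It also holds if the pair is hereditary and $\Lcal$ is closed under direct sums.

For an infinite regular cardinal $\lambda$, we call $\Lcal$ \emph{$\lambda$-closed} if it contains the limit of every direct system $(L_\alpha)_{\alpha<\lambda}$ in $\Lcal$. If $\Lcal$ is $\lambda$-closed for all regular $\lambda\le\kappa$, then it is closed under limits of direct systems of cardinality at most $\kappa$, see \cite[1.6 and 1.7]{AR}.

Each system $(L_\alpha)_{\alpha<\lambda}$ in $\Lcal$ gives a pure exact sequence
\begin{equation}\label{pres}
0\longrightarrow K\longrightarrow\bigoplus_{\alpha<\lambda}L_\alpha\longrightarrow\varinjlim L_\alpha\longrightarrow0.
\end{equation}
Here $K$ is the union of the chain of the kernels $K_\alpha$ of the split epimorphisms $\bigoplus_{\beta\le\alpha}L_\beta\to L_\alpha$. Each $K_\alpha$ is a direct summand of the middle term of \eqref{pres}. So it lies in $\Lcal$ and is a direct summand of all later $K_\gamma$.

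The first lemma is the standard use of the cohomological dimension of $\omega_n$.

\begin{Lemma}\label{alephn}
The class $\Lcal$ is $\aleph_n$-closed for all $n<\omega$.
\end{Lemma}

\begin{proof}
The constant contravariant functor $\mathbb Z$ on the ordered set $\omega_n$ is flat and has projective dimension at most $n+1$, see \cite{M}. All syzygies in a finite projective resolution of it are flat, so the resolution is composed of direct limits of split exact sequences. Tensoring it with a direct system $(L_\alpha)_{\alpha<\omega_n}$ in $\Lcal$, we obtain a finite pure exact resolution of $\varinjlim L_\alpha$ by direct summands of direct sums of the $L_\alpha$. Now apply (P) repeatedly.
\end{proof}

\begin{Lemma}\label{mahlo}
Let $\lambda$ be an uncountable regular cardinal that is not Mahlo in $\LL$. If $\Lcal$ is $\mu$-closed for all regular $\mu<\lambda$, then it is $\lambda$-closed.
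\end{Lemma}

\begin{proof}
Take a short coherent sequence on $\lambda$ by Lemma~\ref{squares}(2), and form $\widetilde K$ from the chain $(K_\alpha)_{\alpha\in D}$ in \eqref{pres}. By Proposition~\ref{tree} and (P), it suffices to prove $\widetilde K\in\Lcal$.

The module $\widetilde K$ is the direct sum, over the roots $\rho$ of the tree, of the colimits over the subtrees $\{\alpha\mid\rho\preceq\alpha\}$. By shortness, every node $\alpha$ of such a subtree has height $\otp C_\alpha<\rho$. Filter the subtree by height. By \eqref{layer}, the corresponding summand of $\widetilde K$ has a continuous filtration of length $\rho<\lambda$ whose factors are direct sums of modules $K_\alpha/K_\alpha^-$.

Each $K_\alpha/K^-_\alpha$ is either $K_\alpha$ or the direct limit of the modules $K_\alpha/K_\beta\in\Lcal$ with $\beta\in C_\alpha$. So it lies in $\Lcal$. Since $\Lcal$ is closed under extensions and under unions of chains of length less than $\lambda$, every summand lies in $\Lcal$, and so does $\widetilde K$.
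\end{proof}

Chains that are long compared with the ring need no set theory.

\begin{Prop}\label{long}
Let $\theta$ be an infinite regular cardinal such that $\Lcal$ is $\mu$-closed for all regular $\mu\le\theta$. Assume that
\begin{itemize}
\item[(a)] the pair is hereditary and every right ideal of $R$ is generated by fewer than $\theta$ elements, or
\item[(b)] $\tau=|R|+\aleph_0<\theta$.
\end{itemize}
Then $\Lcal$ is closed under direct limits.
\end{Prop}

\begin{proof}
For each $X\in\Lcal$ we choose an embedding $X\subseteq E(X)$ with $E(X)/X\in\Lcal$. In case (a) we take the injective envelope. In case (b), let $I$ be the set of finite subsets of $\tau$ and take the reduced power
\[E(X)=\varinjlim_{s\in I}X^{\{t\in I\mid t\supseteq s\}}.\]
It lies in $\Lcal$ because $|I|<\theta$, and it contains $X$ as a pure submodule. Moreover, every system of at most $\tau$ linear equations with constants in $X$ that is finitely solvable in $X$ is solvable in $E(X)$. To see this, index the equations by $\tau$ and solve those indexed by $t$ in the coordinate $t$.

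Let $\lambda>\theta$ be regular and consider \eqref{pres}. We construct modules $Y^\xi=\bigcup_{\alpha<\lambda}Y^\xi_\alpha$, increasing in $\xi\le\theta$, with all $Y^\xi_\alpha\in\Lcal$. We start with $Y^0_\alpha=K_\alpha$ and take unions at limit stages. Let $Y^{\xi+1}$ be the pushout of
\[Y^\xi\longleftarrow\bigoplus_{\alpha<\lambda}Y^\xi_\alpha\longrightarrow\bigoplus_{\alpha<\lambda}E(Y^\xi_\alpha),\]
and let $Y^{\xi+1}_\alpha$ be the sum of the images of the $E(Y^\xi_\beta)$ with $\beta\le\alpha$. Then
\[Y^{\xi+1}/Y^\xi\cong\bigoplus_{\beta<\lambda}E(Y^\xi_\beta)/Y^\xi_\beta,\qquad
Y^{\xi+1}_\alpha/Y^\xi_\alpha\cong\bigoplus_{\beta\le\alpha}E(Y^\xi_\beta)/Y^\xi_\beta.\]
By induction on $\xi$, all $Y^\xi_\alpha$ and $Y^\xi/K$ lie in $\Lcal$. Put $Y=Y^\theta$ and $Y_\alpha=Y^\theta_\alpha$.

We claim that $Y\in\Lcal$. Every subset of $Y$ of cardinality less than $\theta$ lies in some $Y^\xi_\alpha$ with $\xi<\theta$, and the inclusion $Y^\xi_\alpha\subseteq Y$ factors through $E(Y^\xi_\alpha)$. In case (a), it follows from Baer's criterion that $Y$ is injective.

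In case (b), it follows that every finitely solvable system of at most $\tau$ equations in $Y$ is solvable, because the constants and a solution of each finite subsystem lie in one $Y^\xi_\alpha$. Hence $Y$ is algebraically compact, that is, pure-injective \cite[V.1.2]{EM}. The same argument applies to each $Y_\alpha$.

Let $\underline y$ be a finite tuple in $Y$. There are at most $\tau<\lambda$ finite systems with constants from $\underline y$. So some $Y_\alpha$ contains $\underline y$ and a solution of each of these systems that is solvable in $Y$. By algebraic compactness of $Y_\alpha$, there is a homomorphism $Y\to Y_\alpha$ fixing $\underline y$. Taken over all $\underline y$, these maps embed $Y$ purely in a product of modules $Y_\alpha$. The embedding splits, which proves the claim.

Finally, let $U$ be the pushout of $Y\leftarrow K\to\bigoplus L_\alpha$. It is an extension of $Y/K$ by $\bigoplus L_\alpha$, so $U\in\Lcal$. The sequence $0\to Y\to U\to\varinjlim L_\alpha\to0$ is pure exact, so $\varinjlim L_\alpha\in\Lcal$ by (P).
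\end{proof}

\begin{Th}\label{closed}
Let $\theta$ be an infinite regular cardinal satisfying {\rm (a)} or {\rm (b)} of Proposition~\ref{long}. Assume that $\theta<\aleph_\omega$ or, more generally, that no regular cardinal $\lambda$ with $\aleph_\omega<\lambda\le\theta$ is Mahlo in $\LL$. Then $\Lcal$ is closed under direct limits.
\end{Th}

\begin{proof}
By Lemmas~\ref{alephn} and~\ref{mahlo} and induction, $\Lcal$ is $\lambda$-closed for all regular $\lambda\le\theta$. Apply Proposition~\ref{long}.
\end{proof}

\section{Cotorsion pairs}\label{pairs}

We can now prove the main result. A module is \emph{locally pure-injective} if each pure embedding of it has, for every finite subset, a map back that fixes this subset. For a pair of finite type, the class ${}^\intercal\Ccal$ in (iii) is the class $\varinjlim\mathcal S$ of \cite[Theorem~9.5]{AH}, see \cite[Lemma~9.4]{AH}.

\begin{Th}\label{main}
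Let $(\Mcal,\Lcal)$ be a cotorsion pair of right $R$-modules such that $\Lcal$ is closed under direct sums. Put $\Ccal=\Mcal^\intercal$, and let $\Lcal'$ be the class of locally pure-injective modules in $\Lcal$. Assume one of the following.
\begin{itemize}
\item[(a)] The pair is hereditary, and for some $n<\omega$ all right ideals of $R$ are $\aleph_n$-generated.
\item[(b)] The pair satisfies {\rm (P)}, and $|R|<\aleph_\omega$ or, more generally, no regular cardinal $\lambda$ with $\aleph_\omega<\lambda\le|R|^+$ is Mahlo in $\LL$.
\item[(c)] The pair is hereditary, and no cardinal is weakly compact in $\LL$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] Every module in $\Mcal$ is strict $\Lcal$-stationary and $\Ccal$-Mittag-Leffler.
\item[(ii)] For an arbitrary module $X$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is $\Lcal$-stationary.
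\item[(2)] $X$ is $C$-Mittag-Leffler for all $C\in\Ccal$.
\item[(3)] $X$ is $\Ccal$-Mittag-Leffler.
\item[(4)] $X$ is strict $C^*$-stationary for all $C\in\Ccal$.
\item[(5)] $X$ is strict $\Lcal'$-stationary.
\end{itemize}
\item[(iii)] A countably generated module belongs to $\Mcal$ if and only if it is $\Lcal$-stationary and belongs to ${}^\intercal\Ccal$.
\end{itemize}
In cases {\rm (a)} and {\rm (b)}, moreover, $\Lcal$ is definable and the pair is of countable type, hence complete.
\end{Th}

\begin{proof}
We use the isomorphism $\Ext^1_R(M,C^*)\cong\Tor_1^R(M,C)^*$ throughout. It shows that $C\in\Ccal$ if and only if $C^*\in\Lcal$. We first prove that
\begin{equation}\label{two}
\text{all $M\in\Mcal$ are strict $\Lcal$-stationary, and $L^*\in\Ccal$ for all $L\in\Lcal$.}
\end{equation}

In cases (a) and (b), the class $\Lcal$ is closed under direct limits by Theorem~\ref{closed}, applied with $\theta=\aleph_{n+1}$ and $\theta=(|R|+\aleph_0)^+$ respectively. By \v Saroch's results \cite[Lemma~4.2 and Theorem~6.1]{S}, it follows that $\Lcal$ is definable, that the pair is of countable type, and that all modules in $\Mcal$ are strict $\Lcal$-stationary. For $L\in\Lcal$ we then have $L^{**}\in\Lcal$, so $L^*\in\Ccal$.

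In case (c), the first half of \eqref{two} is Theorem~\ref{stationary}. Let $L\in\Lcal$ and $M\in\Mcal$, and let $0\to\Omega\to P\to M\to0$ be exact with $P$ projective. Since $\Omega\in\Mcal$ is strict $L$-stationary, the natural map $\Omega\otimes_RL^*\to\Hom_R(\Omega,L)^*$ is injective \cite[Theorem~8.10]{AH}. The map $\Hom_R(\Omega,L)^*\to\Hom_R(P,L)^*$ is injective because $\Ext^1_R(M,L)=0$. The composite factors through $\Omega\otimes_RL^*\to P\otimes_RL^*$, so $\Tor_1^R(M,L^*)=0$. This proves \eqref{two}.

The remaining deductions follow \cite{AH,H,BH}.

(ii) Stationarity and strict stationarity coincide for pure-injective modules \cite[Proposition~1.7]{H}, so (1) implies (4). A module is $C$-Mittag-Leffler if and only if it is strict $C^*$-stationary \cite[Proposition~8.13(1)]{AH}, so (4) and (2) are equivalent. The Mittag-Leffler property with respect to a module passes to the class of its pure submodules \cite[Theorem~1.3]{AH}. As $\Ccal$ is closed under direct sums, (2) and (3) are equivalent.

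For locally pure-injective $L$, an $L^*$-Mittag-Leffler module is strict $L$-stationary \cite[Proposition~8.13(2)]{AH}. By \eqref{two}, therefore, (2) implies (5). Finally, each $L\in\Lcal$ is a pure submodule of $L^{**}$, which lies in $\Lcal'$ by \eqref{two}. Stationarity with respect to a module passes to its pure submodules \cite[Corollary~3.9]{AH}, so (5) implies (1).

(i) follows from \eqref{two} and (ii).

(iii) The conditions are necessary by (i). Conversely, let $X\in{}^\intercal\Ccal$ be countably generated and $\Lcal$-stationary. By (ii) it is $R$-Mittag-Leffler, hence countably presented \cite[Corollary~5.3]{AH}. Write $X=\varinjlim_{n<\omega}F_n$ with all $F_n$ finitely presented, and let $L\in\Lcal$. By purity, the sequences
\[0\to\Hom_R(F_n,L)\to\Hom_R(F_n,L^{**})\to\Hom_R(F_n,L^{**}/L)\to0\]
are exact, and their left-hand terms form a Mittag-Leffler system. So the map $\Hom_R(X,L^{**})\to\Hom_R(X,L^{**}/L)$ is onto. Since $L^*\in\Ccal$, we also have $\Ext^1_R(X,L^{**})=0$. Hence $\Ext^1_R(X,L)=0$.
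\end{proof}

\begin{Cor}\label{covers}
Let $R$ be right noetherian or, more generally, let all right ideals of $R$ be $\aleph_n$-generated for some $n<\omega$. For a hereditary cotorsion pair $(\Mcal,\Lcal)$, the following statements are equivalent.
\begin{itemize}
\item[(1)] $\Lcal$ is closed under direct sums.
\item[(2)] $\Lcal$ is definable.
\item[(3)] $\Lcal$ is covering.
\item[(4)] $\Lcal$ is precovering.
\end{itemize}
\end{Cor}

\begin{proof}
(1) implies (2) by Theorem~\ref{main}. A class closed under direct sums and pure quotients is covering \cite[Theorem~2.5]{HJ}, so (2) implies (3), which implies (4). An $\Lcal$-precover of a direct sum of modules from $\Lcal$ is a split epimorphism, so (4) implies (1).
\end{proof}

For the class of Gorenstein injective modules, the corollary is contained in \cite[Theorem~A]{HLZ}.

\section{Weakly compact cardinals}\label{wc}

Let $\kappa$ be an uncountable regular cardinal. Let $R$ be the subring of $\mathbb F_2^\kappa$ generated by $1$ and the characteristic functions $e_\alpha$ of the intervals $[0,\alpha]$, $\alpha<\kappa$. This is a Boolean ring of cardinality $\kappa$, and $e_\alpha e_\beta=e_\alpha$ for $\alpha\le\beta$. We consider the ideal $J=\bigcup_{\alpha<\kappa}e_\alpha R$ and the simple module $M=R/J$.

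\begin{Lemma}\label{notstat}
If $E$ is an injective cogenerator, then $M$ is not $E$-stationary.
\end{Lemma}

\begin{proof}
We have $M=\varinjlim R/e_\alpha R$, and the transition maps are proper epimorphisms. So the subgroups $\Hom_R(R/e_\alpha R,E)$ of $\Hom_R(R/e_0R,E)$ decrease strictly.
\end{proof}

A weakly compact cardinal $\kappa$ has the following property \cite[Theorem~7.8]{K}. For finite $r$, every colouring of the set $[\kappa]^r$ of $r$-element subsets of $\kappa$ with countably many colours is constant on $[H]^r$ for some unbounded $H\subseteq\kappa$.

\begin{Prop}\label{sums}
If $\kappa$ is weakly compact, then $\Ext^n_R(M,-)$ commutes with direct sums for all $n\ge1$.
\end{Prop}

\begin{proof}
For finite $\sigma\subseteq\kappa$ put $e_\sigma=\prod_{\alpha\in\sigma}e_\alpha$. For $H\subseteq\kappa$, let $P(H)$ be the complex with terms $\bigoplus_{\sigma\in[H]^n}e_\sigma R$, whose differential is the sum of the inclusions $e_\sigma R\to e_{\sigma\setminus\{\alpha\}}R$. For finite $H$, this is the tensor product of the split monomorphisms $e_\alpha R\to R$, $\alpha\in H$, so it is exact in positive degrees. Hence $P(H)$ is a projective resolution of $M$ for every unbounded $H$, and restriction from $P(\kappa)$ to $P(H)$ induces an isomorphism in cohomology. An $n$-cochain with values in $B$ is a family of elements $x(\sigma)\in Be_\sigma$, $\sigma\in[H]^n$, and the coboundary is
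\[(\delta x)(\sigma)=\sum_{\alpha\in\sigma}x(\sigma\setminus\{\alpha\})\,e_\sigma.\]

Let $B=\bigoplus_{i\in I}B_i$, and let $x=(x_i)$ be an $n$-cocycle on $P(\kappa)$ with values in $B$. It suffices to show that, on a suitable $P(H)$, it is cohomologous to a cocycle with only finitely many nonzero components.

Enumerate the support of $x(\sigma)$ as $s_j(\sigma)$, $j<m(\sigma)$. Colour each $2n$-element subset of $\kappa$ by recording, in terms of positions, the numbers $m(\sigma)$ and the equalities $s_j(\sigma)=s_j(\sigma')$ that hold for its $n$-element subsets $\sigma,\sigma'$. There are countably many colours. Let $H$ be unbounded and homogeneous. On $[H]^n$, the number $m=m(\sigma)$ is constant, and the truth of $s_j(\sigma)=s_j(\sigma')$ depends only on $j$ and on the relative position of $\sigma$ and $\sigma'$.

For $\tau\subseteq H$ with $|\tau|<n$, let $S(\tau)$ be the set of those $i\in I$ for which there is $j<m$ such that $s_j(\tau\cup\rho)=i$ for all $\rho\in[H]^{n-|\tau|}$ with $\min\rho$ large enough. Then $|S(\tau)|\le m$.

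Given $i\in I$, choose $\sigma_{ij}\in[H]^n$ with $s_j(\sigma_{ij})=i$ for each $j<m$ for which this is possible. Choose $\beta_i\in H$ above all elements of these sets. For $\sigma\in[H]^n$ we claim that
\begin{equation}\label{support}
x_i(\sigma)\ne0\ \text{ and }\ \max\sigma\ge\beta_i\quad\Longrightarrow\quad i\in S(\sigma\cap\beta_i).
\end{equation}
Indeed, $s_j(\sigma)=i=s_j(\sigma_{ij})$ for some $j$. Replacing $\sigma\setminus\beta_i$ by any subset of $H\setminus\beta_i$ of the same size does not change the position of $\sigma$ relative to $\sigma_{ij}$, so it does not change $s_j(\sigma)$.

For $i\notin S(\emptyset)$ and $\tau\in[H]^{n-1}$, put
\[y_i(\tau)=\begin{cases}x_i(\tau\cup\{\beta_i\})&\text{if }\beta_i\notin\tau,\\ 0&\text{otherwise.}\end{cases}\]
For $i\in S(\emptyset)$ put $y_i=0$. By \eqref{support}, $y_i(\tau)\ne0$ implies $i\in S(\tau')$ for an initial segment $\tau'$ of $\tau$. This leaves only finitely many $i$ for each $\tau$, so $y=(y_i)$ is a cochain with values in $B$.

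Let $i\notin S(\emptyset)$ and $\sigma\in[H]^n$. If $\beta_i\in\sigma$, then clearly $(\delta y_i)(\sigma)=x_i(\sigma)$. If $\beta_i\notin\sigma$, the cocycle condition at $\sigma\cup\{\beta_i\}$ gives $(\delta y_i)(\sigma)=x_i(\sigma)e_{\beta_i}$. By \eqref{support}, either $x_i(\sigma)=0$ or $\min\sigma<\beta_i$, and in both cases $x_i(\sigma)e_{\beta_i}=x_i(\sigma)$. Thus $x-\delta y$ takes its values in the finite sum $\bigoplus_{i\in S(\emptyset)}B_i$.
\end{proof}

\begin{Ex}\label{counter}
Let $\kappa$ be weakly compact, and let $\Lcal$ be the class of modules $B$ with $\Ext^n_R(M,B)=0$ for all $n\ge1$. Then $({}^\perp\Lcal,\Lcal)$ is a hereditary cotorsion pair. It is generated by $M$ and its syzygies, so it is complete \cite[Theorem~6.11]{GT}. By Proposition~\ref{sums}, $\Lcal$ is closed under direct sums. But $M\in{}^\perp\Lcal$ is not $\Lcal$-stationary, by Lemma~\ref{notstat}. So statements (i) and (iii) of Theorem~\ref{main} fail. By \cite[Lemma~4.2]{S}, the class $\Lcal$ is not closed under direct limits.
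\end{Ex}

\begin{Cor}\label{exact}
Consider the statement
\begin{itemize}
\item[(S)] for every ring and every hereditary cotorsion pair $(\Mcal,\Lcal)$ with $\Lcal$ closed under direct sums, all modules in $\Mcal$ are strict $\Lcal$-stationary.
\end{itemize}
Then {\rm (S)} is consistent relative to ZFC, and its negation is equiconsistent with the existence of a weakly compact cardinal. Under $V=\LL$, statement {\rm (S)} holds if and only if there is no weakly compact cardinal. If it fails there, the least size of a presentation of a module violating it is the least weakly compact cardinal.
\end{Cor}

\begin{proof}
Combine Theorem~\ref{stationary} with Example~\ref{counter}, where $M$ is $\kappa$-presented. For the consistency of (S), pass to $\LL$, cut off at its least weakly compact cardinal if there is one.
\end{proof}

The same rings show, in ZFC, that heredity cannot be omitted in cases (a) and (c) of Theorem~\ref{main}, and that the second half of (P) cannot be omitted in case (b). The argument is the familiar one for modules with a small syzygy, cf.\ \cite{B}.

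\begin{Ex}\label{nonher}
Let $\kappa=\omega_1$. For a map $f\colon J\to\bigoplus B_i$, the finite supports of the elements $f(e_\alpha)$ increase with $\alpha$, so they stabilize. Hence $\Hom_R(J,-)$ commutes with direct sums, and so does $\Ext^1_R(M,-)$. The cotorsion pair generated by $M$ is therefore complete, and its right-hand class $M^\perp$ is closed under direct sums. But $M$ is not $M^\perp$-stationary, by Lemma~\ref{notstat}.
\end{Ex}

\begin{Remark}\label{open}
Two questions remain open. Let $(\Mcal,\Lcal)$ be hereditary with $\Lcal$ closed under direct sums. First, $\Lcal$ is definable over every ring if no cardinal is Mahlo in $\LL$, and it need not be if there is a weakly compact cardinal. We do not know whether hypothesis (c) of Theorem~\ref{main} already gives definability. Second, we do not know whether ZFC proves the conclusions of Theorem~\ref{main} for all rings of cardinality $\aleph_\omega$.
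\end{Remark}

\end{document}
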